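\documentclass[letterpaper,11pt]{article}
\usepackage[UKenglish]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}
\newtheorem*{thmaw}{Theorem~\ref{thm:aw}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\let\phi=\varphi
\newcommand{\eps}{\varepsilon}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bigO}{\mathrm{O}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\size}[1]{\lVert #1\rVert}
\newcommand{\Ans}{\mathsf{Ans}}
\newcommand{\ECQ}{\mathrm{\#ECQ}}
\newcommand{\DCQ}{\mathrm{\#DCQ}}
\newcommand{\ListECQ}{\textsc{ListECQ}}
\newcommand{\Zivny}{{\v{Z}}ivn{\'y}}

\newcommand{\statemain}{Fix a positive integer $t$, and let $C$ be a class of
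hypergraphs of treewidth at most~$t$. Then $\ECQ(\Phi_C)$ has an FPTRAS with
running time
\[\exp\bigl(\bigO(\size{\phi}\log\size{\phi})\bigr)\cdot
\poly\bigl(\log(1/\delta),\eps^{-1},\size{\calD}\bigr).\]}
\newcommand{\stateaw}{Fix a positive integer $b$, and let $C$ be a class of
hypergraphs of adaptive width at most~$b$. Then $\DCQ(\Phi_C)$ has an FPTRAS.}

\title{Approximately Counting Answers to Conjunctive Queries\\ via Random Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Focke, Goldberg, Roth and \Zivny{} proved that counting the answers to a
conjunctive query~$\phi$ with disequalities and negations has a fixed-parameter
tractable randomised approximation scheme (FPTRAS) if the treewidth and arity
of~$\phi$ are bounded. Their proof relies on the hyperedge-counting theorem of
Dell, Lapinskas and Meeks. We give a short proof that relies on no earlier
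approximate counting theorem. It has two parts:
\begin{itemize}
\item We assign a random weight to each value of each free variable, and build
an answer one variable at a time, choosing each value in proportion to the weight
of its heaviest completion. The reciprocal of the probability of the resulting
answer is an unbiased estimate of the number of answers, and a telescoping
product bounds its second moment.
\item We find the heaviest completions using the standard decision algorithm for
bounded treewidth, after replacing each disequality by the choice of a bit in
which its two sides differ.
\end{itemize}
The dependence of the running time on the query improves from
$\exp(\bigO(\size{\phi}^2))$ to $\exp(\bigO(\size{\phi}\log\size{\phi}))$.
The argument also recovers the FPTRAS for queries of bounded adaptive width
without negations.
\end{abstract}

\section{Introduction}

Conjunctive queries are the basic queries of relational databases, and their
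complexity has been studied since the work of Chandra and Merlin~\cite{CM77}.
This paper is about counting their answers when disequalities and negations are
allowed. Suppose, for instance, that a database records $W(a,p)$ when author~$a$
wrote paper~$p$, and $F(p)$ when $p$ is freely available. The answers to
\[
\phi(x)=\exists y\,\exists z\; W(x,y)\wedge W(x,z)\wedge\neg F(z)\wedge y\neq z
\]
are the authors who have at least two papers, not all of them free. A prolific
author may satisfy the formula in many ways but is counted once. Because of this
projection, exact counting is intractable even for very simple classes of
queries~\cite{DRW19}.

Focke, Goldberg, Roth and \Zivny~\cite{FGRZ} showed that approximate counting is
fixed-parameter tractable for queries of bounded treewidth and arity. Our goal is
an elementary proof of their theorem. Section~\ref{sec:background} contains the
definitions, and Section~\ref{sec:results} states what we prove.

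\subsection{Technical Background}\label{sec:background}

We follow the conventions of~\cite{FGRZ}. A \emph{database}~$\calD$ has a finite
universe $U(\calD)$ and finitely many relations $R^\calD$ over it. Its size
$\size{\calD}$ counts the relations, the elements of the universe, and the
entries of all tuples. An \emph{extended conjunctive query} (ECQ) is a formula
\[
\phi(x_1,\dots,x_\ell)=\exists x_{\ell+1}\cdots\exists x_k\ \psi(x_1,\dots,x_k),
\]
where $\psi$ is a conjunction of \emph{atoms}. Each atom is a predicate
$R(y_1,\dots,y_j)$, a negated predicate $\neg R(y_1,\dots,y_j)$, or a disequality
$y_1\neq y_2$. As in~\cite{FGRZ}, equalities are assumed to have been removed by
identifying variables. A \emph{DCQ} is an ECQ without negated predicates, and a
\emph{CQ} is a DCQ without disequalities. The size $\size{\phi}$ is $k$ plus the
total arity of the atoms.

\begin{defn}[solution, answer, $\Ans(\phi,\calD)$]
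A \emph{solution} of $(\phi,\calD)$ is a map
$\alpha\colon\{x_1,\dots,x_k\}\to U(\calD)$ under which every atom is true
in~$\calD$. The set of \emph{answers} is
\[
\Ans(\phi,\calD)=\{(\alpha(x_1),\dots,\alpha(x_\ell))\mid
\alpha\text{ is a solution of }(\phi,\calD)\}\subseteq U(\calD)^\ell.
\]
\end{defn}

For a class $\Phi$ of ECQs we consider the following problem. Its restriction to
DCQs is written $\DCQ(\Phi)$.

\begin{description}\setlength{\itemsep}{0pt}\setlength{\parskip}{0pt}
\item[Name:] $\ECQ(\Phi)$
\item[Input:] A query $\phi\in\Phi$ and a database $\calD$ interpreting its
relation symbols.
\item[Parameter:] $\size{\phi}$.
\item[Output:] $|\Ans(\phi,\calD)|$.
\end{description}

\paragraph{Approximation Schemes}
For $\eps,\delta\in(0,1)$, a random variable $Y$ is an
\emph{$(\eps,\delta)$-approximation} of a number~$Z$ if
$\Pr(|Y-Z|>\eps Z)\le\delta$. An \emph{FPTRAS} for $\ECQ(\Phi)$ receives
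$\phi,\calD,\eps,\delta$ and returns an $(\eps,\delta)$-approximation of
$|\Ans(\phi,\calD)|$ in time
$f(\size{\phi})\cdot\poly(\log(1/\delta),\eps^{-1},\size{\calD})$, for some
function~$f$.

\subsection{Our Results}\label{sec:results}

\paragraph{Bounded-Treewidth ECQs}
The structural restriction concerns the predicates of the query. Its
disequalities may be arbitrary.

\begin{defn}[$H(\phi)$, $\Phi_C$]
The vertices of the hypergraph $H(\phi)$ are the variables of~$\phi$. Each
predicate and each negated predicate contributes its set of variables as a
hyperedge. Disequalities contribute nothing. Given a class $C$ of hypergraphs,
$\Phi_C$ consists of the ECQs $\phi$ with $H(\phi)\in C$.
\end{defn}

\begin{defn}[tree decomposition, treewidth]
A \emph{tree decomposition} of a hypergraph is a rooted tree with a set $B_y$ of
vertices, called a \emph{bag}, at each node~$y$. Every hyperedge must lie inside
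some bag, and the nodes whose bags contain any given vertex must form a non-empty
subtree. Its \emph{width} is $\max_y|B_y|-1$. The \emph{treewidth} of the
hypergraph is the least width of a tree decomposition.
\end{defn}

\begin{thm}\label{thm:main}\statemain\end{thm}

Theorem~\ref{thm:main} contains the main result of~\cite[Theorem~5]{FGRZ}, in
which the first factor is $\exp(\bigO(\size{\phi}^2))$. That statement also bounds
the size of the hyperedges, which is in any case at most $t+1$. In both versions
the polynomial depends on~$t$. It is observed in~\cite{FGRZ} that, in bounded
arity, a matching lower bound follows directly from work of Marx~\cite{Marx10}.

\paragraph{Technical Challenges}
Let $A\subseteq U^\ell$ be the set of answers, and let $n=|U|$. It is easy to test
whether a partial answer can be completed, so we can build an answer one
coordinate at a time. If each $a\in A$ is reached with a known probability
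$p(a)>0$, then $1/p(a)$ is an unbiased estimate of~$|A|$. This is Knuth's
estimator~\cite{Knuth75}. The difficulty is its variance.

For example, let $\ell=2j\ge4$, and let $A$ consist of $\{0\}^j\times U^j$
together with all tuples that have one non-zero entry. For large~$n$ the first
part makes up almost all of~$A$. Yet if we choose uniformly among the values that
can be completed, we reach it with probability only $n^{-j}$. The choices must
therefore favour values with many completions. We show that the heaviest
completion under random weights is a good enough guide.

\paragraph{Beyond Bounded Arity}
Our counting argument sees the query only through a decision algorithm. Using
Marx's decision algorithm~\cite{Marx13}, we thus also recover
\cite[Theorem~13]{FGRZ}. Adaptive width is defined in Section~\ref{sec:beyond}.

\begin{thm}\label{thm:aw}\stateaw\end{thm}

\subsection{Related Work}

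The proof in~\cite{FGRZ} views the answers as the hyperedges of an implicit
hypergraph. It simulates a decision oracle for this hypergraph by randomised
colour-coding, and then invokes the theorem of Dell, Lapinskas and
Meeks~\cite{DLM22}, which does the counting. That theorem is proved in two stages.
A coarse estimator is constructed first. It is then refined over logarithmically
many rounds of random halving, with importance sampling keeping the number of
subproblems small. Later work improves the coarse estimator~\cite{BBGM22}, nearly
determines the optimal oracle cost~\cite{DLM24}, and makes the reduction
output-sensitive~\cite{CEV25}.

For CQs of bounded hypertreewidth, Arenas, Croquevielle, Jayaram and
Riveros~\cite{ACJR21} obtain a fully polynomial approximation scheme from their
algorithm for counting the trees accepted by a tree automaton. Every route to
Theorem~\ref{thm:main} that we know of passes through a general counting theorem
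of one of these two kinds.

The hypergraph algorithms above make only polylogarithmically many oracle calls,
and we do not reprove that stronger guarantee. An FPTRAS can afford to examine all
$n$ values of a variable, and our simplification takes advantage of this.

\subsection{Algorithmic Methods and Proof Techniques}

The ingredients of our estimator have a history. Barvinok and
Samorodnitsky~\cite{BS07}, and Hazan and Jaakkola~\cite{HJ12}, relate the size of
a set to its heaviest element under random coordinate weights. The closest
precedent is the sampler of Hazan, Maji and Jaakkola~\cite{HMJ13}, extended by
Balog et al.~\cite{BTGW17}. It fixes one coordinate at a time, with probabilities
defined through \emph{expectations} of Gumbel-perturbed maxima, and it corrects
the distribution by rejection. Our weights are the geometric levels of Flajolet
and Martin~\cite{FM85}, and testing product sets that have been subsampled at
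dyadic rates is also the basis of the coarse estimators in~\cite{DLM22,BBGM22}.

Our contribution is to guide Knuth's estimator by the maxima for a \emph{single}
draw of the weights, and to bound its second moment by the identity
\eqref{eq:telescope} below. The maxima can be computed exactly, and we never need
them to approximate the sizes of the individual subproblems. So there is no
coarse estimate to verify or refine, and there are no errors to track through a
recursion.

The decision part is standard. Colour-coding for disequalities goes back to
Papadimitriou and Yannakakis~\cite{PY99}. We use the folklore deterministic
version in which the colours are bits (compare~\cite{ANOS19}), followed by the
usual dynamic programme for bounded treewidth~\cite{Freuder90}. Apart from
textbook inequalities, the proof of Theorem~\ref{thm:main} quotes only the fact
that tree decompositions of fixed width can be found in polynomial time.

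\section{Technical Preliminaries}\label{sec:prelim}

From now on $U$ is a set of $n\ge2$ elements, and $L=\lceil\log_2n\rceil$. The
power series of the exponential function gives the following bound, which lets us
absorb powers of~$L$ into a fixed-parameter running time.

\begin{obs}\label{obs:log}
For every positive integer $j$, we have $(L+1)^j\le j!\,e^{L+1}\le 8j^jn^2$.
\end{obs}

\begin{defn}[random weight]
Toss $L$ fair coins, and let $g$ be the length of the initial run of heads. The
number $w=2^g$ is a \emph{random weight}.
\end{defn}

Thus $\Pr(w\ge2^j)=2^{-j}$ for $0\le j\le L$, and $\E[w]=1+L/2$. The next lemma
says that, after multiplication by random weights, a maximum is rarely much
smaller than the original sum.

\begin{lem}\label{lem:max}
Let $(c_u)_{u\in U}$ be non-negative reals, not all zero, and let
$(w(u))_{u\in U}$ be independent random weights. Then
\[
\E\left[\frac{\sum_u c_u}{\max_u w(u)\,c_u}\right]\le3.
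\]
\end{lem}

\begin{proof}
For every real $x>0$, a random weight $w$ satisfies
\[
\Pr(w<x)\le\exp\Bigl(\frac1{2n}-\frac1{2x}\Bigr).
\]
Indeed, the left side is $0$ if $x\le1$, and the right side is at least~$1$ if
$x\ge n$. If $1<x<n$, rounding $x$ up to a power of two shows that
$\Pr(w\ge x)\ge1/(2x)$, so $\Pr(w<x)\le e^{-1/(2x)}$.

Scale the $c_u$ so that they sum to~$1$, and let $Y=1/\max_uw(u)c_u$. For $z>0$,
independence gives
\[
\Pr(Y>z)=\prod_{u\colon c_u>0}\Pr\Bigl(w(u)<\frac1{zc_u}\Bigr)
\le\prod_{u\colon c_u>0}\exp\Bigl(\frac1{2n}-\frac{zc_u}2\Bigr)\le e^{(1-z)/2}.
\]
Hence $\E[Y]\le1+\int_1^\infty e^{(1-z)/2}\,dz=3$.
\end{proof}

\section{Using Random Weights to Count Tuples}\label{sec:count}

A \emph{box} is a set $V_1\times\dots\times V_\ell$ with each $V_i\subseteq U$.
The \emph{box oracle} of a set $A\subseteq U^\ell$ receives $V_1,\dots,V_\ell$ and
reports whether this box meets~$A$. This section proves the following lemma, which
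contains all of the counting.

\begin{lem}\label{lem:count}
There is a randomised algorithm that, given $U$, $\ell$, rationals
$\eps,\delta\in(0,1)$, and the box oracle of a set $A\subseteq U^\ell$, computes
an $(\eps,\delta)$-approximation of~$|A|$. Its running time, including the number
of oracle calls, is at most
$(L+1)^{\bigO(\ell)}\cdot\poly(\log(1/\delta),\eps^{-1},n)$.
\end{lem}

One oracle call settles the cases $A=\emptyset$ and $\ell=0$, so assume that
$A\neq\emptyset$ and $\ell\ge1$. Draw independent random weights $w_i(u)$ for all
$1\le i\le\ell$ and $u\in U$, and write $w=(w_1,\dots,w_\ell)$. We denote the
empty tuple by~$\lambda$, and the tuple $\sigma$ followed by $u$ by $\sigma u$.

\begin{defn}[$M(\sigma)$, $S(\sigma)$]
For $0\le i\le\ell$ and $\sigma\in U^i$, let
\[
M(\sigma)=\max\{w_{i+1}(a_{i+1})\cdots w_\ell(a_\ell)\mid
a\in A,\ (a_1,\dots,a_i)=\sigma\},
\]
with $M(\sigma)=0$ if there is no such~$a$. For $i<\ell$, let
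$S(\sigma)=\sum_{u\in U}M(\sigma u)$.
\end{defn}

Note that $M(\sigma)>0$ exactly when $\sigma$ is a prefix of a member of~$A$, and
that $M(a)=1$ for $a\in A$. For $\sigma\in U^{i-1}$, the numbers $M(\sigma u)$
depend only on $w_{i+1},\dots,w_\ell$, and
\begin{equation}\label{eq:rec}
M(\sigma)=\max_{u\in U}w_i(u)\,M(\sigma u).
\end{equation}

\begin{defn}[walk, $p(a)$, $X$]
A \emph{walk} starts at $\lambda$ and takes $\ell$ steps, moving from $\sigma$ to
$\sigma u$ with probability $M(\sigma u)/S(\sigma)$. It ends at some $a\in A$ and
returns $X=1/p(a)$, where $p(a)$ is the product of the probabilities of its steps.
\end{defn}

Given~$w$, the walk ends at each $a\in A$ with probability $p(a)>0$. Therefore
\begin{equation}\label{eq:moments}
\E[X\mid w]=|A|
\qquad\text{and}\qquad
Q:=\E[X^2\mid w]=\sum_{a\in A}\frac1{p(a)}.
\end{equation}

\begin{lem}\label{lem:moment}
Let $K=3^\ell(1+L/2)^\ell$. Then $\E\bigl[\sqrt Q\,\bigr]\le\sqrt K\,|A|$.
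\end{lem}

\begin{proof}
Fix $a\in A$. Write $a^i=(a_1,\dots,a_i)$ and $\rho_i(a)=S(a^{i-1})/M(a^{i-1})$.
Since $a^0=\lambda$ and $M(a^\ell)=1$, shifting the denominators by one place
gives
\begin{equation}\label{eq:telescope}
\frac1{p(a)}=\prod_{i=1}^\ell\frac{S(a^{i-1})}{M(a^i)}
=M(\lambda)\prod_{i=1}^\ell\rho_i(a).
\end{equation}
Thus $Q=M(\lambda)\,P$, where $P=\sum_{a\in A}\prod_i\rho_i(a)$. We bound the
expectations of the two factors.

Condition on $w_{i+1},\dots,w_\ell$. This determines
$\rho_{i+1}(a),\dots,\rho_\ell(a)$. It also determines the numbers
$c_u=M(a^{i-1}u)$, and $c_{a_i}>0$. By~\eqref{eq:rec} we have
$\rho_i(a)=\sum_uc_u/\max_uw_i(u)c_u$, so Lemma~\ref{lem:max} shows that its
conditional expectation is at most~$3$. Consequently
\[
\E[\rho_i(a)\cdots\rho_\ell(a)]\le3\,\E[\rho_{i+1}(a)\cdots\rho_\ell(a)].
\]
Applying this for $i=1,\dots,\ell$ and summing over $a$ yields
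$\E[P]\le3^\ell|A|$.

For the other factor, bound the maximum by a sum:
\[
\E[M(\lambda)]\le\sum_{a\in A}\E[w_1(a_1)\cdots w_\ell(a_\ell)]
=(1+L/2)^\ell|A|.
\]
By Cauchy--Schwarz,
$\E[\sqrt Q\,]\le\sqrt{\E[M(\lambda)]\,\E[P]}\le\sqrt K\,|A|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Draw $w$ once, run $s=\lceil16K/\eps^2\rceil$ independent walks with these
weights, and let $\overline X$ be the average of the values returned.

\paragraph*{Failure probability}
By~\eqref{eq:moments}, given $w$, the average $\overline X$ has mean $|A|$ and
variance at most $Q/s$. Lemma~\ref{lem:moment} then gives
\[
\E\,\bigl|\overline X-|A|\bigr|\le\E\bigl[\sqrt{Q/s}\,\bigr]
\le\sqrt{K/s}\,|A|\le\eps|A|/4.
\]
By Markov's inequality, $\overline X$ is an $(\eps,1/4)$-approximation of~$|A|$.
We repeat the whole experiment $\bigO(\log(2/\delta))$ times, with fresh weights
each time, and output the median. By Hoeffding's inequality this fails with
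probability at most~$\delta$.

\paragraph*{Runtime analysis}
For $\sigma\in U^i$, the value $M(\sigma)$ is the largest product
$z_{i+1}\cdots z_\ell$, with each $z_j\in\{1,2,4,\dots,2^L\}$, for which the box
\[
\{\sigma_1\}\times\dots\times\{\sigma_i\}\times
w_{i+1}^{-1}(z_{i+1})\times\dots\times w_\ell^{-1}(z_\ell)
\]
meets~$A$. It is $0$ if none of these boxes does. So $M(\sigma)$ can be found with
at most $(L+1)^\ell$ oracle calls. A walk needs $\ell n$ such values, and
$K=(L+1)^{\bigO(\ell)}$. Each value returned by a walk has $\poly(\ell,L)$ bits
and a power of two as its denominator, so the arithmetic is efficient. The claimed
bound follows.\footnote{The steps can be implemented exactly with a bounded number
of fair coins. Round $S(\sigma)$ up to a power of two, and let the walk stop and
return~$0$ with the probability that is left over. Equations~\eqref{eq:moments}
and~\eqref{eq:telescope} still hold, and each $\rho_i(a)$ at most doubles. It then
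suffices to replace $K$ by $2^\ell K$.}
\end{proof}

\section{FPTRAS for \#ECQ with bounded Treewidth}\label{sec:tw}

It remains to implement the box oracle of $\Ans(\phi,\calD)$. We write
$U=U(\calD)$ and use the following decision problem.

\begin{description}\setlength{\itemsep}{0pt}\setlength{\parskip}{0pt}
\item[Name:] \ListECQ
\item[Input:] An ECQ $\phi$, a database $\calD$, and a \emph{list}
$V_x\subseteq U$ for each variable $x$ of~$\phi$.
\item[Output:] Does $(\phi,\calD)$ have a solution $\alpha$ with
$\alpha(x)\in V_x$ for all~$x$?
\end{description}

A call to the box oracle is an instance of \ListECQ{} in which every quantified
variable has the list~$U$.

\begin{lem}\label{lem:bits}
An instance of \ListECQ{} with $d$ disequalities is a yes-instance if and only if
at least one of $(2L)^d$ instances without disequalities is. Each of these has the
same hypergraph and can be constructed in polynomial time.
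\end{lem}

\begin{proof}
Name the elements of $U$ by distinct $L$-bit strings. For each disequality
$x\neq y$, choose a position $j\in\{1,\dots,L\}$ and a bit~$c$. Keep in $V_x$ only
the elements whose $j$th bit is~$c$, keep in $V_y$ only those whose $j$th bit is
$1-c$, and delete the disequality. There are $(2L)^d$ ways to make these choices.
An assignment respecting the new lists satisfies all of the deleted disequalities.
Conversely, a solution of the original instance survives when we choose, for each
disequality, a position in which its two values differ and the corresponding bit.
\end{proof}

\begin{lem}\label{lem:dp}
For fixed $t$, \ListECQ{} can be solved in polynomial time on instances that have
no disequalities and in which $H(\phi)$ has treewidth at most~$t$.
\end{lem}

\begin{proof}
For fixed $t$, a tree decomposition of width at most $t$ can be found in
polynomial time in any graph that has one~\cite{Bod96}. Apply this to the graph
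that joins two variables whenever they share a hyperedge. It has the same tree
decompositions as $H(\phi)$, because a clique always lies inside a bag.

Process the nodes from the leaves upwards. At node $y$, consider each of the at
most $n^{t+1}$ maps $B_y\to U$. Keep it if it respects the lists, satisfies every
atom whose variables lie in~$B_y$, and agrees on $B_y\cap B_{y'}$ with some map
kept at~$y'$, for every child $y'$ of~$y$. An atom, negated or not, is checked by
looking up one tuple in~$\calD$.

If some solution respects the lists, then all of its restrictions to bags are
kept. Conversely, if a map is kept at the root, we can choose agreeing kept maps
all the way down the tree. The bags containing any variable form a subtree, so
these maps combine into one assignment. It respects the lists, and it is a
solution because the variables of each atom lie in a common bag.
\end{proof}

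We can now prove the main theorem, restated below.

\begin{thmmain}\statemain\end{thmmain}

\begin{proof}
If $|U|\le1$, there is at most one assignment, and we check it directly.
Otherwise, apply Lemma~\ref{lem:count} to $A=\Ans(\phi,\calD)$. If $\phi$ has $d$
disequalities, then Lemmas~\ref{lem:bits} and~\ref{lem:dp} answer each oracle call,
without error, in time $(2L)^d\cdot\poly(\size{\phi},\size{\calD})$. Since
$\ell,d\le\size{\phi}$ and $n\le\size{\calD}$, the total time is
\[
(L+1)^{\bigO(\size{\phi})}\cdot\poly(\log(1/\delta),\eps^{-1},\size{\calD}).
\]
By Observation~\ref{obs:log}, the first factor is at most
$\exp(\bigO(\size{\phi}\log\size{\phi}))\cdot n^2$.
\end{proof}

\section{Beyond Bounded Arity}\label{sec:beyond}

\begin{defn}[adaptive width]
A \emph{fractional independent set} of a hypergraph $H$ assigns a number
$\mu(v)\in[0,1]$ to each vertex so that the sum over each hyperedge is at
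most~$1$. The \emph{adaptive width} of $H$ is the supremum, over all such $\mu$,
of the minimum, over all tree decompositions of~$H$, of
$\max_y\sum_{v\in B_y}\mu(v)$.
\end{defn}

In place of Lemma~\ref{lem:dp} we use the following decision algorithm, as
does~\cite{FGRZ}. Marx states it for submodular width, and shows in the same paper
that this is bounded exactly when adaptive width is.

\begin{thm}[{\cite[Theorem~4.1]{Marx13}}]\label{thm:marx}
For each positive integer $b$ there is a function $f$ such that, given a database
$\calD$ and a CQ $\phi$ for which $H(\phi)$ has adaptive width at most~$b$, one
can decide whether $(\phi,\calD)$ has a solution in time
$f(\size{\phi})\cdot\poly(\size{\calD})$.
\end{thm}

\begin{thmaw}\stateaw\end{thmaw}

\begin{proof}
Follow the proof of Theorem~\ref{thm:main}. Each instance produced by
Lemma~\ref{lem:bits} is now a CQ with lists. Express each list $V_x$ by a new
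unary predicate on~$x$. This adds only singleton hyperedges, which change neither
the fractional independent sets nor the tree decompositions. The adaptive width is
therefore still at most~$b$, and Theorem~\ref{thm:marx} decides the instance in
fixed-parameter time.
\end{proof}

\section{Extensions}

The two extensions discussed in~\cite{FGRZ} also follow from
Lemma~\ref{lem:count}.
\begin{itemize}
\item \emph{Unions.} A box meets a union of sets exactly when it meets one of
them. So the box oracle for a union of queries with the same free variables is the
disjunction of their box oracles. Theorems~\ref{thm:main} and~\ref{thm:aw}
therefore extend to such unions, with $\size{\phi}$ replaced by the total size of
the queries. No separate estimator for unions is needed.
\item \emph{Sampling.} The answers with a given prefix are the answers inside a
box, so Lemma~\ref{lem:count} approximates their number as well. The reduction of
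Jerrum, Valiant and Vazirani~\cite{JVV86}, which chooses each coordinate in
proportion to these estimates, then samples answers almost uniformly.
\end{itemize}

\end{document}
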